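\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\vs}{\vec{\mathbf{s}}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\nuR}{\prescript{\nu}{}{R}}
\newcommand{\nuh}{\prescript{\nu}{}{h}}

\begin{document}

\title[Radix sort bridges]{Radix sort bridges from two leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}


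\begin{abstract}
The tries that store the first $n$ terms of an i.i.d.\ sequence of infinite
binary strings form a Markov chain, the {\em radix sort tree chain}. Evans and
Wakolbinger classified the infinite bridges of this chain for fair coin-tossing
input. A bridge has a trivial tail $\sigma$-field if and only if it is a limit
of finite bridges, and if and only if it is the radix sort tree chain of a
diffuse input distribution; every other infinite bridge is a unique mixture of
these. We give a short, direct proof of the whole theorem. It rests on the
observation that the input distribution can be read off, by taking square
roots, from the distribution of the tree with two leaves. Neither the
representation theory of exchangeable sequences and arrays nor general
Doob--Martin theory is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{S:intro}

Radix sort orders a list of infinite binary strings by reading each string just
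far enough to tell it apart from the others. The prefixes that have been read
are the leaves of a binary tree, known as the {\em trie} or {\em radix sort
tree} of the list. For random input, the asymptotics of such trees are a
classical topic in the analysis of algorithms; see the books
\cite{Knu98, Mah92, Szp01}.

Evans and Wakolbinger \cite{EW17} regarded the successive tries of an i.i.d.\
sequence as a Markov chain and found all the ways of conditioning this chain on
its remote future. Their work belongs to a series of studies of the
Doob--Martin boundaries of growing random trees, which also covers binary and
digital search trees \cite{EGW12}, R\'emy's chain \cite{EGW17} and PATRICIA
trees \cite{EW18}. The purpose of this paper is to give an elementary proof of
their theorem.

To state it, we need some notation, most of which is taken from \cite{EW17}.
Elements of $\{0,1\}^\star := \bigsqcup_{k \ge 0} \{0,1\}^k$ are called
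{\em words} and elements of $\{0,1\}^\infty$ are called {\em strings}. The empty
word is $\emptyset$, and $|y|$ is the length of the word $y$. The
{\em cylinder} $\tau(y)$ is the set of strings that have $y$ as a prefix. Two
words are {\em incomparable} if neither is a prefix of the other. Put
$[n] := \{1, \ldots, n\}$.

Given distinct strings $z_1, \ldots, z_n$, let $\zeta_i$ be the shortest prefix
of $z_i$ that is not a prefix of any $z_j$ with $j \ne i$. The words
$\zeta_1, \ldots, \zeta_n$ are pairwise incomparable. The radix sort tree
$\RR(z_1, \ldots, z_n)$ consists of these words, its {\em leaves}, and of their
proper prefixes, its {\em interior vertices}. It is a symmetric function of
$z_1, \ldots, z_n$. Let $\bS_n$ be the countable set of radix sort trees with
$n$ leaves; the only element of $\bS_1$ is $\{\emptyset\}$. For
$\bt \in \bS := \bigsqcup_n \bS_n$, write $\LL(\bt)$ for the set of leaves and
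$M(\bt)$ for their number.

Let $\cD$ be the set of diffuse (that is, atomless) probability measures on
$\{0,1\}^\infty$, with the $\sigma$-field generated by the maps
$\nu \mapsto \nu(\tau(y))$. If $Z_1, Z_2, \ldots$ are i.i.d.\ with distribution
$\nu \in \cD$, then they are a.s.\ distinct, and
\[
\nuR_n := \RR(Z_1, \ldots, Z_n), \qquad n \in \bN,
\]
is the {\em radix sort tree chain} with input distribution $\nu$. Its
distribution on $\prod_n \bS_n$ is denoted by $Q_\nu$. For the fair
coin-tossing measure $\gamma$, the chain is written $(R_n)_{n \in \bN}$. We
check in Section~\ref{S:finite} that these processes are Markov and that
$(R_n)_{n \in \bN}$ visits each $\bt \in \bS$ with positive probability.

The {\em finite bridge} $(R_1^\bt, \ldots, R_N^\bt)$ to $\bt \in \bS_N$ is
$(R_1, \ldots, R_N)$ conditioned on $\{R_N = \bt\}$. A Markov chain
$R^\infty = (R_n^\infty)_{n \in \bN}$ with $R_n^\infty \in \bS_n$ is an
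{\em infinite bridge} if
\[
\bP\{R_n^\infty = \bs \mid R_{n+1}^\infty = \bt\}
= \bP\{R_n = \bs \mid R_{n+1} = \bt\}
\]
whenever the left side is defined. Its {\em tail $\sigma$-field} is
$\cT := \bigcap_N \sigma(R_N^\infty, R_{N+1}^\infty, \ldots)$.

The following result is \cite[Theorem~1.1]{EW17}. Our proof is completed in
Section~\ref{S:proof}.

\begin{theorem}[Evans and Wakolbinger]
\label{T:summary}
For an infinite bridge $R^\infty$, the following are equivalent.
\begin{itemize}
\item[(a)] The tail $\sigma$-field $\cT$ is almost surely trivial.
\item[(b)] There are trees $\bt_k \in \bS$ with $M(\bt_k) \to \infty$ such
that, for each $n \in \bN$, $(R_1^{\bt_k}, \ldots, R_n^{\bt_k})$ converges in
distribution to $(R_1^\infty, \ldots, R_n^\infty)$.
\item[(c)] The distribution of $R^\infty$ is $Q_\nu$ for some $\nu \in \cD$.
\end{itemize}
Each $Q_\nu$, $\nu \in \cD$, is the distribution of an infinite bridge. The
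distribution of an arbitrary infinite bridge equals
$\int_\cD Q_\nu \, \Lambda(d\nu)$ for exactly one probability measure $\Lambda$
on $\cD$.
\end{theorem}

The only earlier proof that we know is the one in \cite{EW17}. It labels the
leaves of an infinite bridge consistently, follows each label to a limit, and
applies de Finetti's theorem to the exchangeable sequence of limits. Tail
triviality is matched with ergodicity of that sequence by an argument from
\cite{EGW17}. Limits of finite bridges are handled by passing to a jointly
exchangeable array and using Aldous's criterion for ergodicity
\cite[Lemma~7.35]{Kal05}. The Hewitt--Savage law gives
(c)~$\Rightarrow$~(a), and the existence and uniqueness of the mixture come
from general Doob--Martin theory. The possibility of a direct argument is
raised at the end of \cite[Section~5]{EW17}.

The argument given here uses none of these steps. A finite bridge is obtained
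by drawing strings from an urn without replacement. A word $y$ is an interior
vertex of the bridge at time $2$ exactly when the first two draws both begin
with $y$. So the distribution at time $2$ records, up to a small error, the
{\em squares} of the prefix frequencies in the urn. If that distribution
converges, then the frequencies converge and define a measure $\nu$. This
measure is diffuse because no mass is lost at time $2$, and the bridges
converge to the chain with input $\nu$. This proves (b)~$\Rightarrow$~(c),
under a hypothesis on $n=2$ alone. The rest of the theorem follows by applying
the same fact along a typical path of the infinite bridge.

Apart from basic measure theory, we use three textbook results.
\begin{itemize}
\item The strong law of large numbers for i.i.d.\ indicator variables.
\item Kolmogorov's extension theorem: if $\psi : \{0,1\}^\star \to [0,1]$
satisfies $\psi(\emptyset) = 1$ and $\psi(y) = \psi(y0) + \psi(y1)$, then there
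is a unique probability measure $\nu$ on $\{0,1\}^\infty$ with
$\nu(\tau(y)) = \psi(y)$ for all $y$.
\item L\'evy's downward theorem \cite[Section~14.4]{Wil91}: for an event $E$
and decreasing $\sigma$-fields $\mathcal G_N$, one has
$\bP(E \mid \mathcal G_N) \to \bP(E \mid \bigcap_m \mathcal G_m)$ almost
surely.
\end{itemize}

Several ingredients have appeared before. The symmetry argument of
Section~\ref{S:finite} is essentially that of \cite[Section~3]{EW17} and
\cite[Section~3]{EW18}. Identity \eqref{E:count} is a form of the kernel
formula in \cite[Section~4]{EW17}, where it is also noted that convergence of
empirical measures is sufficient for convergence of the kernel. That paper
also recovers $\nu$ from the chain by the law of large numbers. Comparing
sampling with and without replacement is the approach of Diaconis and Freedman
\cite{DF80} to de Finetti's theorem, and trees are encoded by measures on
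$\{0,1\}^\infty$ in \cite{EGW12, Gru23}. Martingale convergence along the
reversed chain is a standard tool of the boundary theory begun in \cite{Doo59}.
The closest model for our overall scheme is the proof of de Finetti's theorem
by Gerstenberg, Gr\"ubel and Hagemann \cite{GGH16}. There, the composition of
the urn is read off from a single draw, and there are finitely many states at
each time. For tries, a single draw reveals nothing and $\bS_2$ is infinite.
What we add is Proposition~\ref{P:two}, which deals with both points at once,
and the deduction of the entire theorem from it. No result from these papers is
assumed below.

The paper is organized as follows. Section~\ref{S:finite} describes finite
bridges in terms of urns, and Section~\ref{S:limits} identifies their limits.
In Section~\ref{S:proof} we compute the conditional distribution of an infinite
bridge given its tail and deduce Theorem~\ref{T:summary}.
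Section~\ref{S:harmonic}, which is not needed for the proof, translates the
theorem into a statement about harmonic functions.

\section{Finite bridges}
\label{S:finite}

Fix $\bt \in \bS_N$ and list its leaves as $v_1, \ldots, v_N$. To each
permutation $\sigma$ of $[N]$ we associate the {\em box}
\[
B_\sigma := \tau(v_{\sigma(1)}) \times \cdots \times \tau(v_{\sigma(N)}).
\]
As the leaves are incomparable, the boxes are disjoint and each of their points
is a tuple of distinct strings.

\begin{lemma}
\label{L:boxes}
A tuple $(z_1, \ldots, z_N)$ of distinct strings has
$\RR(z_1, \ldots, z_N) = \bt$ if and only if it lies in one of the boxes. For
each $n \le N$, the tree $\RR(z_1, \ldots, z_n)$ is constant on each box.
\end{lemma}

\begin{proof}
Let $(z_1, \ldots, z_N) \in B_\sigma$. For $i \ne j$, the first position
$d_{ij}$ at which $z_i$ and $z_j$ differ is the first position at which
$v_{\sigma(i)}$ and $v_{\sigma(j)}$ differ. For $n \ge 2$, the leaf of
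$\RR(z_1, \ldots, z_n)$ belonging to $z_i$ is therefore the prefix of
$v_{\sigma(i)}$ of length $\max\{d_{ij} : j \in [n], \, j \ne i\}$, which
depends only on $\sigma$. This proves the second claim, the case $n=1$ being
trivial.

By the definition of $\RR$, a tuple with tree $\bt$ lies in some box. Such a
tuple exists, so $\RR$ is identically $\bt$ on one box, and hence by symmetry
on all of them.
\end{proof}

In particular, $\bP\{R_N = \bt\} = N! \prod_j 2^{-|v_j|} > 0$. Extend each leaf
to a string $z_j^\bt := v_j 000 \ldots$, call the set
$\{z_1^\bt, \ldots, z_N^\bt\}$ the {\em urn} of $\bt$, and let
\[
\mu_\bt := \frac{1}{N} \sum_{j=1}^N \delta_{z_j^\bt}
\]
be the uniform distribution on the urn.

\begin{lemma}
\label{L:urn}
If $W_1, \ldots, W_N$ are drawn uniformly without replacement from the urn of
$\bt$, then $(\RR(W_1, \ldots, W_n))_{n \in [N]}$ is distributed as the finite
bridge to $\bt$. For each $\nu \in \cD$, the process $(\nuR_n)_{n \in \bN}$ is
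a Markov chain and an infinite bridge.
\end{lemma}

\begin{proof}
Let $N' \ge N$ and consider an event of positive probability of the form
\[
E = \{\nuR_N = \bt, \ \nuR_{N+1} = \bt_{N+1}, \ \ldots, \
\nuR_{N'} = \bt_{N'}\}.
\]
On $E$, the tuple $(Z_1, \ldots, Z_N)$ lies in $B_\sigma$ for a unique random
$\sigma$. Permutations of $Z_1, \ldots, Z_N$ preserve both $E$ and the
distribution of the input sequence, and they act transitively on the boxes.
Hence $\sigma$ is uniformly distributed given $E$. By Lemma~\ref{L:boxes}, on
$E$ we have
\[
\nuR_n = \RR(z_{\sigma(1)}^\bt, \ldots, z_{\sigma(n)}^\bt), \qquad n \in [N].
\]
So, given $E$, the sequence $(\nuR_n)_{n \in [N]}$ is distributed as
$(\RR(W_1, \ldots, W_n))_{n \in [N]}$. The case $\nu = \gamma$, $N' = N$ is the
first claim. This conditional distribution does not depend on
$\bt_{N+1}, \ldots, \bt_{N'}$, which gives the Markov property. It does not
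depend on $\nu$ either, so the backward transition probabilities are those of
$(R_n)_{n \in \bN}$.
\end{proof}

\section{Limits of finite bridges}
\label{S:limits}

A {\em history} of length $n$ is a sequence
$\vs = (\bs_1, \ldots, \bs_n) \in \bS_1 \times \cdots \times \bS_n$. There are
countably many histories. Let $A(\vs)$ be the set of $n$-tuples of
{\em distinct} strings with $\RR(z_1, \ldots, z_m) = \bs_m$ for all
$m \in [n]$. By Lemma~\ref{L:boxes}, this set is the union of some number
$c(\vs) \ge 0$ of the boxes of $\bs_n$. Thus, for every probability measure
$\mu$ on $\{0,1\}^\infty$, diffuse or not,
\begin{equation}
\label{E:monomial}
F(\vs, \mu) := \mu^{\otimes n}(A(\vs))
= c(\vs) \prod_{y \in \LL(\bs_n)} \mu(\tau(y)).
\end{equation}
For $\nu \in \cD$ we have
$F(\vs, \nu) = \bP\{(\nuR_1, \ldots, \nuR_n) = \vs\}$. In particular,
$\nu \mapsto Q_\nu$ is a probability kernel, and the mixtures in
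Theorem~\ref{T:summary} are well defined.

Now let $\bt \in \bS_N$ with $N \ge n$. The number of $n$-tuples from the urn
of $\bt$ that belong to $A(\vs)$ is $N^n F(\vs, \mu_\bt)$, and none of them has
a repeated entry. Therefore Lemma~\ref{L:urn} gives
\begin{equation}
\label{E:count}
b(\vs, \bt) := \bP\{(R_1^\bt, \ldots, R_n^\bt) = \vs\}
= \frac{N^n}{N(N-1) \cdots (N-n+1)} \, F(\vs, \mu_\bt).
\end{equation}

We write $\mu_k \to \mu$ if $\mu_k(\tau(y)) \to \mu(\tau(y))$ for every word
$y$. Recall that, on a countable set, convergence in distribution means
pointwise convergence of the mass functions to a probability mass function, and
that the probabilities of all subsets then converge as well.

\begin{proposition}
\label{P:two}
Suppose that $M(\bt_k) \to \infty$ and that $R_2^{\bt_k}$ converges in
distribution to a probability measure $\rho$ on $\bS_2$. Then there is a
$\nu \in \cD$ such that $\mu_{\bt_k} \to \nu$ and
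\begin{equation}
\label{E:limit}
\lim_{k \to \infty} b(\vs, \bt_k) = F(\vs, \nu)
\quad \text{for every history } \vs.
\end{equation}
\end{proposition}

\begin{proof}
For a word $y$, let $C_y$ be the set of trees in $\bS_2$ that have $y$ as an
interior vertex. The interior vertices of $\RR(z, z')$ are the common prefixes
of $z$ and $z'$. Thus $\RR(z,z') \in C_y$ if and only if
$z, z' \in \tau(y)$. If $\bt$ has $N \ge 2$ leaves and
$p := \mu_\bt(\tau(y))$, then Lemma~\ref{L:urn} yields
\[
\bP\{R_2^\bt \in C_y\} = \frac{Np \, (Np-1)}{N(N-1)}
= p^2 - \frac{p(1-p)}{N-1}.
\]
It follows that
\begin{equation}
\label{E:root}
\lim_{k \to \infty} \mu_{\bt_k}(\tau(y)) = \sqrt{\rho(C_y)} =: \psi(y).
\end{equation}
The relations $\psi(\emptyset) = 1$ and $\psi(y) = \psi(y0) + \psi(y1)$ are
inherited from the measures $\mu_{\bt_k}$. Hence $\mu_{\bt_k} \to \nu$ for a
probability measure $\nu$ on $\{0,1\}^\infty$, and \eqref{E:limit} follows from
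\eqref{E:monomial} and \eqref{E:count}.

It remains to see that $\nu$ is diffuse. The histories of length $2$ are
$\vs = (\{\emptyset\}, \bs)$ with $\bs \in \bS_2$, and for these
\eqref{E:limit} says that $\rho(\{\bs\}) = \nu^{\otimes 2}(A(\vs))$. The
corresponding sets $A(\vs)$ partition $\{(z,z') : z \ne z'\}$. Summing over
$\bs$, we obtain
\[
\nu^{\otimes 2}\{(z,z') : z \ne z'\} = \rho(\bS_2) = 1,
\]
so $\nu$ has no atoms.
\end{proof}

\section{Proof of Theorem~\ref{T:summary}}
\label{S:proof}

For a path $x = (x_N)_{N \in \bN} \in \prod_N \bS_N$, put $\Xi(x) := \nu$ if
$\mu_{x_N} \to \nu$ for some $\nu \in \cD$, and $\Xi(x) := \gamma$ otherwise.
The first case occurs exactly when all the limits
$\psi(y) = \lim_N \mu_{x_N}(\tau(y))$ exist and
$\sum_{|y|=m} \psi(y)^2 \to 0$ as $m \to \infty$, so $\Xi$ is a measurable map
into $\cD$.

\begin{theorem}
\label{T:tail}
Let $R^\infty$ be an infinite bridge and put $\xi := \Xi(R^\infty)$.
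\begin{itemize}
\item[(i)] Almost surely, $\mu_{R_N^\infty} \to \xi$ and, for every $n$ and
every history $\vs$ of length $n$,
\begin{equation}
\label{E:tail}
\bP\{(R_1^\infty, \ldots, R_n^\infty) = \vs \mid \cT\}
= \lim_{N \to \infty} b(\vs, R_N^\infty)
= F(\vs, \xi).
\end{equation}
\item[(ii)] If $R^\infty$ has distribution $Q_\nu$, $\nu \in \cD$, then
$\xi = \nu$ almost surely.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The process $R^\infty$ is Markov and has the backward transition
probabilities of $(R_n)_{n \in \bN}$. Hence, for $N \ge n$,
\[
\bP\{(R_1^\infty, \ldots, R_n^\infty) = \vs
\mid R_N^\infty, R_{N+1}^\infty, \ldots\}
= b(\vs, R_N^\infty) \quad \text{a.s.}
\]
By L\'evy's downward theorem, the first equality in \eqref{E:tail} holds almost
surely, simultaneously for the countably many histories. By monotone
convergence, the left sides of \eqref{E:tail} for the histories of length $2$
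almost surely sum to $1$. So almost every realization of the sequence
$(R_N^\infty)_{N \in \bN}$ satisfies the hypothesis of
Proposition~\ref{P:two}, and that proposition gives the remaining assertions.

\noindent
(ii) We may take $R_N^\infty = \RR(Z_1, \ldots, Z_N)$, where the $Z_i$ are
i.i.d.\ with distribution $\nu$. The urn of this tree is obtained by replacing
each $Z_i$ with $\zeta_i 000 \ldots$, where $\zeta_i$ is the leaf belonging to
$Z_i$. The replacement can affect membership of $\tau(y)$ only if $\zeta_i$ is
a proper prefix of $y$. Since the leaves are incomparable, this happens for at
most one $i$. Therefore
\[
\Bigl| \mu_{R_N^\infty}(\tau(y))
- \frac{1}{N} \#\{i \in [N] : Z_i \in \tau(y)\} \Bigr| \le \frac{1}{N},
\]
and $\mu_{R_N^\infty} \to \nu$ almost surely by the strong law of large
numbers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:summary}]
(a) $\Rightarrow$ (b). If $\cT$ is trivial, then the first equality in
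\eqref{E:tail} shows that, almost surely,
$b(\vs, R_k^\infty) \to \bP\{(R_1^\infty, \ldots, R_n^\infty) = \vs\}$ for all
histories $\vs$. Take for $(\bt_k)_{k \in \bN}$ any realization of $R^\infty$
with this property.

\noindent
(b) $\Rightarrow$ (c). Proposition~\ref{P:two} applies, with $\rho$ the
distribution of $R_2^\infty$. It provides a $\nu \in \cD$ such that
$\bP\{(R_1^\infty, \ldots, R_n^\infty) = \vs\} = F(\vs, \nu)$ for all $\vs$.

\noindent
(c) $\Rightarrow$ (a). By Theorem~\ref{T:tail}, each event
$\{(R_1^\infty, \ldots, R_n^\infty) = \vs\}$ has the constant conditional
probability $F(\vs, \nu)$ given $\cT$, and so is independent of $\cT$. Together
with the empty set, these events form a $\pi$-system that generates
$\sigma(R^\infty) \supseteq \cT$. Thus $\cT$ is independent of itself, which
means that it is trivial.

Lemma~\ref{L:urn} shows that each $Q_\nu$ is the distribution of an infinite
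bridge. For an arbitrary infinite bridge, taking expectations in
\eqref{E:tail} shows that its distribution is $\int_\cD Q_\nu \, \Lambda(d\nu)$
with $\Lambda$ the distribution of $\xi$. If it also equals
$\int_\cD Q_\nu \, \Lambda'(d\nu)$, then Theorem~\ref{T:tail}(ii) gives, for
every measurable $D \subseteq \cD$,
\[
\Lambda(D) = \bP\{\Xi(R^\infty) \in D\}
= \int_\cD Q_\nu\{\Xi \in D\} \, \Lambda'(d\nu) = \Lambda'(D). \qedhere
\]
\end{proof}

\section{Harmonic functions}
\label{S:harmonic}

Let $\mathcal H$ be the convex set of functions $h : \bS \to [0, \infty)$ with
$h(\{\emptyset\}) = 1$ that are {\em harmonic}, in the sense that
\[
h(\bs) = \sum_{\bt \in \bS_{n+1}} \bP\{R_{n+1} = \bt \mid R_n = \bs\} \, h(\bt),
\qquad \bs \in \bS_n, \ n \in \bN.
\]
The {\em Doob--Martin kernel} is
$K(\bs, \bt) := \bP\{R_n^\bt = \bs\} / \bP\{R_n = \bs\}$ for $\bs \in \bS_n$
and $M(\bt) \ge n$. For a probability measure $\nu$ on $\{0,1\}^\infty$, put
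\[
\nuh(\bs) := \prod_{y \in \LL(\bs)} 2^{|y|} \, \nu(\tau(y)).
\]
We recover the analytic form of the theorem given in
\cite[Corollary~7.2]{EW17}.

\begin{corollary}
\label{C:harmonic}
The map $\nu \mapsto \nuh$ is a bijection from $\cD$ onto the set of extreme
points of $\mathcal H$. A function $h \in \mathcal H$ is extreme if and only if
it is the pointwise limit of $K(\cdot, \bt_k)$ for some sequence with
$M(\bt_k) \to \infty$.
\end{corollary}

\begin{proof}
Doob's $h$-transform formula
\[
\bP\{(R_1^\infty, \ldots, R_n^\infty) = \vs\} = h(\bs_n) \, F(\vs, \gamma)
\]
defines an affine bijection between $\mathcal H$ and the distributions of
infinite bridges. Indeed, a process has finite-dimensional distributions of
this form exactly when each initial segment, conditioned on its endpoint, is
the finite bridge to that endpoint, and harmonicity of $h$ is the consistency
of these distributions. By \eqref{E:monomial}, $Q_\nu$ corresponds to $\nuh$.

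Mixtures of harmonic functions are harmonic, so Theorem~\ref{T:summary} shows
that $\Lambda \mapsto \int_\cD \nuh \, \Lambda(d\nu)$ is an affine bijection
from the probability measures on $\cD$ onto $\mathcal H$. The extreme
probability measures are those that take only the values $0$ and $1$. These are
the point masses, because the countably many maps $\nu \mapsto \nu(\tau(y))$
separate the points of $\cD$. This proves the first claim.

The Markov property gives $b(\vs, \bt) = K(\bs_n, \bt) \, F(\vs, \gamma)$.
Hence $K(\cdot, \bt_k) \to h$ is condition (b) for the bridge that corresponds
to $h$, and the second claim is the equivalence of (b) and (c).
\end{proof}

\begin{remark}
In Proposition~\ref{P:two} it is essential that $\rho$ has total mass $1$. Let
$\bt_k$ be the tree with leaves $1, 01, \ldots, 0^{k-1}1, 0^k$. Then
$\mu_{\bt_k}$ converges to the point mass at $000\ldots$, and
\eqref{E:monomial} and \eqref{E:count} give
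$\bP\{R_2^{\bt_k} = \bs\} \to 0$ for every $\bs \in \bS_2$. More generally,
suppose that $M(\bt_k) \to \infty$ and $\mu_{\bt_k} \to \nu$ for an arbitrary
probability measure $\nu$. The same two formulas show that
$K(\cdot, \bt_k) \to \nuh$ and that the mass lost at time $2$ is
$\sum_z \nu(\{z\})^2$. When $\nu$ has atoms, the limit is one of the
non-harmonic excessive functions studied in \cite[Section~8]{EW17}.
\end{remark}

\end{document}
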